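\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Gal}{\operatorname{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

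\title[Essential dimension of quadratic forms]{On the essential dimension of quadratic forms over a field of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $2$.
Babic and Chernousov computed the essential dimension of the orthogonal groups over an infinite field $k$.
The group $\SO_{2r}$ with $r$ odd was left open, its essential dimension being either $r$ or $r+1$.
We show that it is $r+1$ for $r\geq 3$, so that $\ed(\SO_n)=[n/2]+1$ for all $n\geq 3$ and all $k$.
We also determine the essential dimension of quadratic forms with a radical of any given dimension, both up to isometry and up to similarity.
\end{abstract}
\maketitle

\section*{Introduction}

The essential dimension of an algebraic group is the number of independent parameters which are needed to write down its torsors.
In characteristic different from $2$, the groups $\mathrm{O}_n$ and $\SO_n$ $(n\geq 3)$ have essential dimension $n$ and $n-1$, respectively (see Reichstein \cite{Reichstein}, Chernousov and Serre \cite{CS}).
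In characteristic $2$, about half as many parameters suffice.
Babic and Chernousov \cite{BC} proved that
\[
\ed(\mathrm{O}_{2r})=r+1, \qquad \ed(\mathrm{O}_{2r+1})=r+2, \qquad \ed(\SO_{2r+1})=r+1
\]
over an infinite field of characteristic $2$, and that $\ed(\SO_{2r})=r+1$ if $r$ is even.
For odd $r$ they obtained only
\[
r\leq \ed(\SO_{2r})\leq r+1
\]
(see also the account in Totaro \cite{Totaro}, section 1).
Our aim is to settle this remaining case, and to treat singular quadratic forms as well.

We begin with the definitions.
Let $k$ be a field of characteristic $2$.
No other assumption is made on $k$; it may be finite.

\begin{definition}
\label{def:0.1}
Let $\calf$ be a functor from field extensions of $k$ to sets, and $\xi\in\calf(K)$.
We say that $\xi$ descends to an intermediate field $k\subset F\subset K$ if it lies in the image of $\calf(F)$.
The least value of $\trdeg_k F$ for such a field $F$ is denoted by $\ed(\xi)$.
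The least value of $\ed(\xi_{K'})$, where $K'/K$ runs over the finite extensions of odd degree, is denoted by $\ed_2(\xi)$.
We put
\[
\ed(\calf)=\sup_{K,\, \xi}\ \ed(\xi), \qquad \ed_2(\calf)=\sup_{K,\, \xi}\ \ed_2(\xi).
\]
For an algebraic group $G$ over $k$, the numbers $\ed(G)$ and $\ed_2(G)$ are those of the functor $K\mapsto H^1(K, G)$.
\end{definition}
Clearly $\ed_2(\calf)\leq \ed(\calf)$.
A general reference is Merkurjev \cite{Merkurjev}.

A quadratic form $q$ over $K$ is of type $(r, s)$ if it has dimension $2r+s$ and the radical of its polar form has dimension $s$.
It is non-degenerate if $s=0$, or if $s=1$ and $q$ does not vanish on the radical.
For non-degenerate $q$, we denote by $\SO(q)$ the smooth connected special orthogonal group.

\begin{theorem}
\label{thm:0.1}
Let $q_0$ be a non-degenerate quadratic form of dimension $n\geq 3$ over $k$.
Then we have
\[
\ed(\SO(q_0))=\ed_2(\SO(q_0))=[n/2]+1.
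\]
In particular, $\ed(\SO_{2r})=r+1$ for every odd $r\geq 3$.
\end{theorem}

\begin{definition}
\label{def:0.2}
The set of isometry classes (resp.~similarity classes) of quadratic forms of type $(r, s)$ over $K$ is denoted by $\calq_{r,s}(K)$ (resp.~$\cals_{r,s}(K)$).
For $\delta\in k$, the classes of type $(r, 0)$ whose Arf invariant is represented by $\delta$ form subfunctors $\calq_r^\delta\subset \calq_{r,0}$ and $\cals_r^\delta\subset\cals_{r,0}$.
For $(r, s)\neq (0,0)$, we put
\[
e(r, s)=
\begin{cases}
r+s+1 & \text{ if $r\geq 1$ and $s\leq 1$,} \\
r+s & \text{ otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}
\label{thm:0.2}
The following assertions hold.
\begin{itemize}
\item[(1)] If $(r, s)\neq (0,0)$, then $\ed(\calq_{r,s})=\ed_2(\calq_{r,s})=e(r, s)$.
\item[(2)] If $r\geq 2$, then $\ed(\calq_r^\delta)=\ed_2(\calq_r^\delta)=r+1$.
\end{itemize}
\end{theorem}

\begin{theorem}
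\label{thm:0.3}
The following assertions hold.
\begin{itemize}
\item[(1)] If $(r, s)\neq (0,0)$, then $\ed(\cals_{r,s})=\ed_2(\cals_{r,s})=e(r, s)-1$.
\item[(2)] If $r\geq 2$, then $\ed(\cals_r^\delta)=\ed_2(\cals_r^\delta)=r$.
\end{itemize}
\end{theorem}

\begin{remark}
For infinite $k$, the values in Theorem \ref{thm:0.1} for $n\not\equiv 2$ mod $4$, and those in Theorem \ref{thm:0.2} (1) for $s\leq 1$, go back to \cite{BC}.
We do not use the lower bounds of \cite{BC}, and our argument does not distinguish between odd and even $r$.
Observe that $e(r, 1)=e(r, 2)$ for $r\geq 1$.
The reason is that one parameter of the non-singular part can be absorbed in the radical as soon as $s\geq 2$ (see Lemma \ref{lem:3.1}).
\end{remark}

The usual way to obtain a lower bound is to study a torsor at a valuation of $K$ and to restrict this valuation to the subfield $F$.
The difficulty in characteristic $2$ is that a form over $F$ may be wildly ramified even if it becomes tame over $K$, and then its residue forms cannot be compared with those over $K$.
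We therefore work with the index of the Clifford algebra, which never increases under a field extension.
We also choose the form over $K$ to be wildly ramified from the start.
The resulting statement about Brauer classes is valid in every positive characteristic.

\begin{definition}
\label{def:0.3}
Let $k$ be an algebraically closed field of characteristic $p>0$.
A monomial field over $k$ is a finitely generated extension $K/k$ with a real valuation $v$, trivial on $k$, such that the value group $\Gam_K=v(K^\times)$ has rational rank $\trdeg_k K$.
\end{definition}

We denote by $[b, t)$ the symbol algebra of degree $p$ attached to $b\in K$ and $t\in K^\times$, and also its Brauer class.

\begin{theorem}
\label{thm:0.4}
Let $(K, v)$ be a monomial field over an algebraically closed field $k$ of characteristic $p$, and $\ell\geq 1$.
Let $b_1, \ldots, b_\ell, t_1, \ldots, t_\ell\in K^\times$.
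Assume that $v(b_i)<0$ for all $i$, and that the $2\ell$ values $v(b_i)$, $v(t_i)$ are linearly independent in $\Gam_K/p\Gam_K$.
Suppose that $k\subset F\subset K$ and that
\[
\alpha=[b_1, t_1)+\cdots+[b_\ell, t_\ell)
\]
lies in the image of $\Br(F)[p]$.
Let $m$ be the dimension of the image of $\Gam_F$ in the $\mathbb{F}_p$-vector space
\[
\Gam_K\Big/\Big(p\Gam_K+\sum_{i=1}^\ell \ZZ v(b_i)+\sum_{i=1}^\ell \ZZ v(t_i)\Big).
\]
Then we have
\[
\trdeg_k F\geq \ell+m+1.
\]
\end{theorem}

The bound $\ell+1$ for the generic sum of $\ell$ symbols is due to McKinnie \cite{McKinnie}.
It accounts for $r$ parameters of a form of dimension $2r$ with trivial Arf invariant, since the Clifford invariant of such a form is a sum of $r-1$ symbols.
The term $m$ is what we need in addition.
A field of definition of the form contains a value of the form, and this value will show that $m\geq 1$.
The essential dimension of simple algebras in characteristic $p$ has also been studied by Chapman and McKinnie \cite{CM}, and recently by Baek \cite{Baek}.
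That subject meets ours in the group $\SO_6\simeq \SL_4/\mu_2$.

The paper is arranged as follows.
In section \ref{sec:1}, we bound the index of a Brauer class over a field of convergent series (Proposition \ref{prop:1.1}).
In section \ref{sec:2}, we deduce Theorem \ref{thm:0.4} by enlarging the field of constants.
The characteristic is an arbitrary prime in these two sections.
The upper bounds and the lower bounds for quadratic forms are obtained in sections \ref{sec:3} and \ref{sec:4}, respectively.
They are combined in section \ref{sec:5} to give Theorems \ref{thm:0.1}--\ref{thm:0.3}.

\section*{Notation}

All valuations take values in $\RR\cup\{+\infty\}$ and are written additively.
For a valued field $L$, we denote its value group by $\Gam_L$ and its completion by $\widehat L$.

Let $L$ be a field of characteristic $p$.
We put $\wp(x)=x^p-x$.
The algebra $[b, t)$ is generated over $L$ by $\theta$ and $y$ with the relations
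\[
\theta^p=b+\theta, \qquad y^p=t, \qquad y\theta=\theta y+y.
\]
Its class is additive in $b$ and multiplicative in $t$.
It is trivial if $b\in\wp(L)$ or $t\in L^{\times p}$.
In particular, $[b^p, t)=[b, t)$ in $\Br(L)$.
Let $\Omega^1_L$ be the space of absolute K\"ahler differentials, and put $\dlog t=dt/t$.
There is a surjective homomorphism
\[
\beta_L:\Omega^1_L\longrightarrow \Br(L)[p], \qquad \beta_L(b\dlog t)=[b, t),
\]
which vanishes on exact differentials (see Gille and Szamuely \cite{GS}, section 9.2).

Suppose that $p=2$.
We write $[1, b]$ for the form $X^2+XY+bY^2$, and $\langle c_1, \ldots, c_s\rangle$ for the form $\sum c_jX_j^2$.
The isometry class of $[1, b]$ depends only on $b$ mod $\wp(L)$.
A form of type $(r, s)$ is isometric to
\[
\varphi\perp\langle c_1, \ldots, c_s\rangle, \qquad \varphi=a_1[1, b_1]\perp\cdots\perp a_r[1, b_r]
\]
with $a_i\in L^\times$ and $b_i, c_j\in L$.
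The Arf invariant of $\varphi$ is $b_1+\cdots+b_r$ mod $\wp(L)$.
The Clifford algebra $C$ and the even Clifford algebra $C_0$ satisfy
\begin{equation}
\label{eq:clifford}
C(\varphi)\simeq \bigotimes_{i=1}^r\, [b_i, a_i), \qquad
C_0\bigl(\lambda(\varphi\perp\langle 1\rangle)\bigr)\simeq C(\varphi) \quad (\lambda\in L^\times).
\end{equation}
For these facts, see Elman, Karpenko, and Merkurjev \cite{EKM}, Chapter II.

\section{Symbol algebras over valued fields}
\label{sec:1}

All fields in this section have characteristic $p>0$.
The first lemma is a standard criterion (cf.~Tignol and Wadsworth \cite{TW}).
We include the short proof.

\begin{lemma}
\label{lem:1.1}
Let $(L, v)$ be a valued field, and $b_1, \ldots, b_\ell, t_1, \ldots, t_\ell\in L^\times$.
Assume that $v(b_i)<0$ for all $i$, and that the values $v(b_i)$, $v(t_i)$ are linearly independent in $\Gam_L/p\Gam_L$.
Then $D=\bigotimes_{i=1}^\ell [b_i, t_i)$ is a division algebra.
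\end{lemma}
\begin{proof}
Let $\theta_i$ and $y_i$ be the generators of the $i$-th factor.
The monomials $M=\prod_i\theta_i^{e_i}y_i^{f_i}$ $(0\leq e_i, f_i<p)$ form a basis of $D$.
Put
\[
w(M)=\frac1p\sum_{i=1}^\ell \bigl(e_iv(b_i)+f_iv(t_i)\bigr), \qquad
w\Bigl(\sum_M c_MM\Bigr)=\min_M\, \bigl(v(c_M)+w(M)\bigr).
\]
The numbers $w(M)$ are distinct modulo $\Gam_L$.
Hence the minimum is attained by exactly one term, if the element is not zero.
In each of the relations $\theta_i^p=b_i+\theta_i$ and $y_i\theta_i=\theta_iy_i+y_i$, the last term has larger weight than the other two, since $v(b_i)<0$.
Therefore a product of two monomials $M$ and $M'$ is the sum of one term of weight $w(M)+w(M')$ and of terms of larger weight.
It follows that $w(xx')=w(x)+w(x')$ for $x, x'\in D$.
Thus $D$ has no zero divisors.
\end{proof}

Let $k'$ be a complete algebraically closed subfield of a complete valued field.
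The valuation is allowed to be trivial on $k'$.
Let $s_1, \ldots, s_h$ be non-zero elements of the larger field, whose values are linearly independent over $\QQ$ modulo the divisible group $\Gam_{k'}$.
We denote the closure of $k'(s_1, \ldots, s_h)$ by
\[
L=k'\{s_1, \ldots, s_h\}.
\]
It consists of the convergent series
\[
f=\sum_{\gamma\in\ZZ^h}c_\gamma s^\gamma, \qquad c_\gamma\in k', \quad v(c_\gamma s^\gamma)\rightarrow+\infty.
\]
Indeed, non-zero terms with different exponents have different values, so that $v(f)$ is the value of a unique leading term.
It follows that these series form a complete ring, and a non-zero series is inverted by a geometric series.

By collecting the exponents modulo $p$, we see that the monomials $s^\gamma$ $(0\leq\gamma_i<p)$ form a basis of $L$ over $L^p$.
Hence $\dlog s_1, \ldots, \dlog s_h$ is a basis of $\Omega^1_L$, and $df$ can be computed term by term.
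We put
\[
v\Bigl(\sum_{i=1}^h f_i\dlog s_i\Bigr)=\min_i\, v(f_i).
\]
Then we have $v(df)\geq v(f)$ for $f\in L$.
If $v(f)>0$, then $f=\wp(-f-f^p-f^{p^2}-\cdots)$.
It follows that
\begin{equation}
\label{eq:small}
\beta_L(\omega)=0 \qquad \text{ if } v(\omega)>0.
\end{equation}

The analogue of the next proposition for maximally complete fields is known by the work of Aravire and Jacob \cite{AJ} and Chipchakov \cite{Chipchakov}.
The field $L$ is not maximally complete in general, and we give a direct proof.

\begin{proposition}
\label{prop:1.1}
Let $L=k'\{s_1, \ldots, s_h\}$ with $h\geq 1$.
Then every element $\alpha\in\Br(L)[p]$ is a sum of at most $h-1$ symbols.
In particular, the index of $\alpha$ is at most $p^{h-1}$.
\end{proposition}
\begin{proof}
Write $\alpha=\beta_L(\omega)$.

\medskip
\noindent\textbf{Step 1.}
We first normalize $\omega$.
By \eqref{eq:small}, we may assume $\omega$ is a finite sum of terms $cs^\gamma\dlog s_i$ with $c\in k'$.
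The terms with $\gamma=0$ can be omitted, since $k'=\wp(k')$.
A term with $\gamma\in p\ZZ^h$ can be replaced by $c^{1/p}s^{\gamma/p}\dlog s_i$.
Thus we may assume $\gamma\notin p\ZZ^h$ for every term.
For each exponent $\gamma$, choose $j(\gamma)$ such that $\gamma_{j(\gamma)}\not\equiv 0$ mod $p$.
By subtracting an exact differential
\[
d(cs^\gamma)=cs^\gamma\sum_{i=1}^h\gamma_i\dlog s_i,
\]
we may assume $s^\gamma\dlog s_{j(\gamma)}$ does not occur in $\omega$.

Put $\mu=v(\omega)$.
If $\mu>0$, then $\alpha=0$.
Otherwise we have $\mu<0$, since a term with $\gamma\neq 0$ cannot have value $0$.
All the terms of value $\mu$ have the same exponent $\gamma$.
After renumbering, we may assume that $j(\gamma)=h$ and that one of these terms is a multiple of $s^\gamma\dlog s_1$.
In particular, $h\geq 2$.
Write $\omega=\sum_i f_i\dlog s_i$.
Then $v(f_1)=\mu$ and $v(f_h)>\mu$.
Moreover, the coefficient of $\dlog s_h$ in $df_1$ has value exactly $\mu$, since $\gamma_h\not\equiv 0$ mod $p$.

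\medskip
\noindent\textbf{Step 2.}
Let $\varepsilon>0$.
We say that an expression $\omega=\sum_{i=1}^h f_i\dlog u_i$ has gap $\varepsilon$ if the following conditions hold.
\begin{itemize}
\item[(a)] $v(u_1/s_1-1)>0$, and $u_i=s_i$ for $i\geq 2$.
\item[(b)] $v(f_i)\geq\mu$ for all $i$, and $v(f_h)\geq\mu+\varepsilon$.
\item[(c)] If we write $df_1=\sum_i g_i\dlog u_i$, then $v(g_h)=\mu$.
\end{itemize}
Here we note that (a) implies $v(\dlog u_1-\dlog s_1)>0$.
Hence $\dlog u_1, \ldots, \dlog u_h$ is a basis of $\Omega_L^1$, and the value of a differential is the minimum of the values of its coefficients in this basis also.
In particular, $v(g_i)\geq\mu$ for all $i$.

By Step 1, we have an expression with some gap $\varepsilon>0$.
We claim that the gap can be doubled by adding an exact differential.
Put
\[
w=-f_h/g_h, \qquad u'_1=u_1(1+w), \qquad u'_i=u_i \quad (i\geq 2).
\]
Then $v(w)\geq\varepsilon$, and so $v(dw)\geq\varepsilon$.
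We write $\equiv$ for congruence modulo differentials of value at least $\mu+2\varepsilon$.
We have
\begin{align*}
f_1\dlog u_1&=f_1\dlog u'_1-\frac{f_1\,dw}{1+w} \\
&\equiv f_1\dlog u'_1-f_1\,dw \\
&=f_1\dlog u'_1+w\,df_1-d(f_1w).
\end{align*}
Since $wg_1\dlog u_1\equiv wg_1\dlog u'_1$, it follows that
\[
\omega+d(f_1w)\equiv\sum_{i=1}^h(f_i+wg_i)\dlog u'_i.
\]
The last coefficient on the right-hand side is $0$.
Therefore we can write $\omega+d(f_1w)=\sum_i f'_i\dlog u'_i$ with
\[
v(f'_i-f_i)\geq\mu+\varepsilon \quad (1\leq i\leq h), \qquad v(f'_h)\geq\mu+2\varepsilon.
\]
This expression satisfies (a), and it satisfies (b) with $2\varepsilon$ in place of $\varepsilon$.
The coefficients of $df'_1$ in the new basis differ from $g_1, \ldots, g_h$ by elements of value at least $\mu+\varepsilon$, and so (c) also holds.
This proves the claim.

After finitely many repetitions we have $v(f_h)>0$.
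Then $[f_h, u_h)=0$, and $\alpha=\sum_{i=1}^{h-1}[f_i, u_i)$.
\end{proof}

\section{Fields of definition of a Brauer class}
\label{sec:2}

In this section, $k$ is an algebraically closed field of characteristic $p>0$.

Recall that elements whose values are linearly independent over $\QQ$ modulo the value group of a subfield are algebraically independent over that subfield.
Hence a monomial field $K$ is a finite extension of a rational function field $k(x_1, \ldots, x_N)$ such that $v(x_1), \ldots, v(x_N)$ are linearly independent.
It follows that the residue field of $K$ is $k$, and that $\Gam_K$ is a free abelian group of rank $N$.

We need the generalized stability theorem (Kuhlmann \cite{Kuhlmann}, Theorem 1.1).
In our situation, it says that a monomial field is defectless.
In other words, the fundamental inequality is an equality for each of its finite extensions.

\begin{lemma}
\label{lem:2.1}
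Let $(K_0, v)$ be a monomial field and $K/K_0$ a finite extension.
Let $v_1, \ldots, v_g$ be the extensions of $v$ to $K$, and $e_1, \ldots, e_g$ their ramification indices.
\begin{itemize}
\item[(1)] Each $(K, v_i)$ is a monomial field, and $[K:K_0]=e_1+\cdots+e_g$.
\item[(2)] The completion of $(K, v_i)$ has degree $e_i$ over $\widehat K_0$.
\item[(3)] If $[K:K_0]$ is prime to $p$, then the map $\Gam_{K_0}/p\Gam_{K_0}\rightarrow\Gam_K/p\Gam_K$ is bijective for at least one $v_i$.
\end{itemize}
\end{lemma}
\begin{proof}
All residue degrees are equal to $1$, and so (1) is the stability theorem.
The degree of the $i$-th completion is at least $e_i$, and the sum of these degrees is at most $[K:K_0]$.
Hence (2) follows from (1).
In the situation of (3), some $e_i$ is prime to $p$ by (1).
\end{proof}

\begin{lemma}
\label{lem:2.2}
Let $(K, v)$ be a monomial field, and $k\subset F\subset K$.
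Then $(F, v)$ is a monomial field.
If $s_1, \ldots, s_n\in F^\times$ and their values form a basis of $\Gam_F$, then $k(s_1, \ldots, s_n)$ is dense in $F$.
\end{lemma}
\begin{proof}
The field $F$ is finitely generated over $k$, since $K$ is.
We have
\[
\rank\Gam_F\leq\trdeg_kF, \qquad \rank(\Gam_K/\Gam_F)\leq\trdeg_FK.
\]
The sum of these two inequalities is an equality, and so both of them are equalities.
Thus $F$ is monomial, and it is a finite extension of $k(s_1, \ldots, s_n)$ with ramification index $1$.
By Lemma \ref{lem:2.1} (2), the two fields have the same completion.
\end{proof}

\noindent\textsl{Proof of Theorem \ref{thm:0.4}.\quad}
Put $n=\trdeg_kF$.
Choose $a_1, \ldots, a_m\in F^\times$ such that the $2\ell+m$ values $v(b_i)$, $v(t_i)$, $v(a_j)$ are linearly independent in $\Gam_K/p\Gam_K$.
Put
\[
\Del=\Gam_K\cap\sum_{j=1}^m\QQ\,v(a_j).
\]
Then $\Del$ is a direct summand of $\Gam_K$ of rank $m$, and the $v(a_j)$ form a basis of $\Del/p\Del$.
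Hence the index $d=[\Del:\Del\cap\Gam_F]$ is finite and prime to $p$, and the values $v(b_i)$, $v(t_i)$ are linearly independent in $\Gam_K/(p\Gam_K+\Del)$.

\medskip
\noindent\textbf{Step 1.}
We construct a new field of constants.
Since $\Del\cap\Gam_F$ is a direct summand of $\Gam_F$, we can choose $s_1, \ldots, s_n\in F^\times$ whose values form a basis of $\Gam_F$, in such a way that the last $m$ of them give a basis of $\Del\cap\Gam_F$.
Put $h=n-m$.

Let $z_1, \ldots, z_m\in K^\times$ be elements whose values form a basis of $\Del$.
For each $j$, there is a monomial $M_j$ in $s_{h+1}^{\pm1}, \ldots, s_n^{\pm1}$ such that $M_j/z_j^d$ is a unit.
Every unit of $\widehat K$ is a $d$-th power by Hensel's lemma, since the residue field is algebraically closed and $p\nmid d$.
Thus we obtain $\sigma_j\in\widehat K$ such that $\sigma_j^d=M_j$.
The field $E_0=k(\sigma_1, \ldots, \sigma_m)$ is monomial with value group $\Del$.

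Let $\mathbf{C}$ be the completion of an algebraic closure of $\widehat K$.
Let $k_1$ be the algebraic closure of $E_0$ in $\mathbf{C}$, and $k'$ the topological closure of $k_1$.
Then $k'$ is complete and algebraically closed, and $\Gam_{k'}=\QQ\Del$.
The elements $\sigma_1, \ldots, \sigma_m$ are algebraically independent over $k$ and algebraic over $k(s_{h+1}, \ldots, s_n)$.
Therefore $s_{h+1}, \ldots, s_n\in k_1$.
Finally, let $K'$ be the topological closure of the compositum $\widehat Kk_1$ in $\mathbf{C}$.

\medskip
\noindent\textbf{Step 2.}
We show that $\alpha_{K'}$ has index $p^\ell$.
Let $E\subset k_1$ be a finite extension of $E_0$.
Since $\widehat K\supset\widehat E_0$, Lemma \ref{lem:2.1} (2) gives
\[
[\widehat KE:\widehat K]\leq[\widehat E:\widehat E_0]=[\Gam_E:\Del].
\]
On the other hand, $\Gam_E\cap\Gam_K=\Del$, and so $[\Gam_K+\Gam_E:\Gam_K]=[\Gam_E:\Del]$.
The ramification index of $\widehat KE/\widehat K$ does not exceed its degree.
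It follows that $\Gam_{\widehat KE}=\Gam_K+\Gam_E$.
Passing to the union over $E$, we obtain
\[
\Gam_{K'}=\Gam_K+\QQ\Del, \qquad \Gam_{K'}/p\Gam_{K'}\simeq\Gam_K/(p\Gam_K+\Del).
\]
Hence Lemma \ref{lem:1.1} applies to $K'$, and $\alpha_{K'}$ has index $p^\ell$.

\medskip
\noindent\textbf{Step 3.}
The values of $s_1, \ldots, s_h$ are linearly independent modulo $\Gam_{k'}$.
Put
\[
L=k'\{s_1, \ldots, s_h\}\subset K'.
\]
This is a closed subfield containing $k(s_1, \ldots, s_n)$.
By Lemma \ref{lem:2.2}, it contains $F$.
Thus $\alpha_{K'}$ comes from $\Br(L)[p]$.
If $h=0$, then $L$ is algebraically closed, which contradicts Step 2.
Hence $h\geq 1$, and Proposition \ref{prop:1.1} shows that $p^\ell\leq p^{h-1}$.
This means $n\geq\ell+m+1$.
\hfill$\square$\par\bigskip

\section{Upper bounds}
\label{sec:3}

From now on, the characteristic is $2$.
Over an infinite field, a torsor under $(\ZZ/2\ZZ)^r$ depends on a single parameter.
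This is the source of the upper bounds in \cite{BC}.
We need a version which allows a finite field of constants and gives some control of the parameter.

\begin{lemma}
\label{lem:3.1}
Let $K_1\subset K$ be fields of characteristic $2$, and $r\geq 1$.
Let $a_1, \ldots, a_r\in K_1^\times$ and $b_1, \ldots, b_r, c\in K$.
Then there exist $e_1, \ldots, e_r\in K_1$ and $x\in K$ such that
\begin{align*}
a_1[1, b_1]\perp\cdots\perp a_r[1, b_r]&\simeq a_1[1, e_1x]\perp\cdots\perp a_r[1, e_rx], \\
\langle 1, c\rangle&\simeq\langle 1, x\rangle.
\end{align*}
\end{lemma}
\begin{proof}
The second isometry holds if $x=u^2c+w^2$ with $u\in K^\times$ and $w\in K$.

First assume $K_1$ is finite.
Then every $a_i$ is a square.
Recall that $[1, b]\perp[1, b']\simeq[1, b+b']\perp[1, 0]$.
Hence we can take
\[
e_1=1, \qquad e_2=\cdots=e_r=0, \qquad x=c+(b_1+\cdots+b_r+c)^2.
\]

Next assume $K_1$ is infinite.
Choose an additive subgroup $U\subset K_1$ of order $2^r$ and an isomorphism $(\chi_1, \ldots, \chi_r):U\rightarrow(\ZZ/2\ZZ)^r$.
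Choose $u_i\in U$ with $\chi_i(u_i)=1$, and put
\[
P(Z)=\prod_{u\in U}(Z-u), \qquad P_i(Z)=\prod_{u\in\operatorname{Ker}\chi_i}(Z-u), \qquad h_i(Z)=\frac{P_i(Z)}{P_i(u_i)}.
\]
These are additive polynomials over $K_1$, and the coefficient of $Z$ in $P$ is not zero.
The restriction of $h_i$ to $U$ is $\chi_i$.
Since $P=P_i\cdot(P_i+P_i(u_i))$, we have
\begin{equation}
\label{eq:additive}
\wp(h_i(Z))=d_iP(Z), \qquad d_i=P_i(u_i)^{-2}.
\end{equation}

Let $\theta_i\in K_{\mathrm{sep}}$ be a root of $\wp(\theta_i)=b_i$.
Define a homomorphism $\rho:\Gal(K_{\mathrm{sep}}/K)\rightarrow U$ by $\chi_i(\rho(\tau))=\tau\theta_i-\theta_i$.
By the additive form of Hilbert's Theorem 90, there exists $z\in K_{\mathrm{sep}}$ such that $\rho(\tau)=\tau z-z$ for all $\tau$.
Then $y=P(z)$ and $h_i(z)-\theta_i$ belong to $K$.
By \eqref{eq:additive}, we have $b_i\equiv d_iy$ mod $\wp(K)$.

Let $\tilde P$ and $\tilde h_i$ be the polynomials obtained from $P$ and $h_i$ by squaring the coefficients.
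Put
\[
e_i=d_i^2, \qquad x=y^2+\tilde P(c).
\]
By \eqref{eq:additive}, we have $e_i\tilde P(c)=\wp(\tilde h_i(c))$.
It follows that
\[
e_ix\equiv(d_iy)^2\equiv d_iy\equiv b_i \quad \text{ mod } \wp(K),
\]
which gives the first isometry.
The term of degree $1$ in $\tilde P(c)$ is a non-zero square times $c$, and all the other terms are squares.
This gives the second isometry.
\end{proof}

\begin{proposition}
\label{prop:3.1}
If $(r, s)\neq(0,0)$, then $\ed(\cals_{r,s})\leq e(r, s)-1$.
If $r\geq 1$, then $\ed(\cals_r^\delta)\leq r$.
\end{proposition}
\begin{proof}
Let
\[
q=a_1[1, b_1]\perp\cdots\perp a_r[1, b_r]\perp\langle c_1, \ldots, c_s\rangle
\]
be a form over an extension $K/k$.
If $r=0$, then $q$ is zero or similar to a form $\langle 1, c'_2, \ldots, c'_s\rangle$, and the assertion is clear.
Assume $r\geq 1$.
We apply Lemma \ref{lem:3.1} with $K_1=k(a_1, \ldots, a_r)$ after scaling $q$.

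First suppose that all $c_j$ are zero, which includes the case $s=0$.
We may assume $a_1=1$.
By Lemma \ref{lem:3.1} with $c=0$, the form descends to $F=k(a_2, \ldots, a_r, x)$, and $\trdeg_kF\leq r\leq e(r, s)-1$.
If $s=0$ and the Arf invariant of $q$ is $\delta$, then $(e_1+\cdots+e_r)x-\delta=\wp(z)$ for some $z\in K$.
The form has Arf invariant $\delta$ over the algebraic extension $F(z)$.
This proves the second assertion.

Next suppose that some $c_j$ is not zero.
We may assume $c_1=1$.
If $s=1$, the form descends to $k(a_1, \ldots, a_r, x)$, whose transcendence degree is at most $r+1$.
If $s\geq 2$, we use Lemma \ref{lem:3.1} with $c=c_2$.
Then the form descends to $k(a_1, \ldots, a_r, x, c_3, \ldots, c_s)$, whose transcendence degree is at most $r+s-1$.
\end{proof}

\section{Lower bounds}
\label{sec:4}

Let $\bar k$ be an algebraic closure of $k$.
The forms in this section are defined over a rational function field $K_0$ over $\bar k$, whose variables are denoted by $b_i$, $t_i$, $c_j$, and $\lambda$.
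We make $K_0$ a monomial field by assigning to the variables real values which are linearly independent over $\QQ$ and satisfy
\[
v(b_1)<v(b_2)<\cdots<0.
\]

In each proof below, $K/K_0$ is an arbitrary finite extension of odd degree.
By Lemma \ref{lem:2.1} (3), we can extend $v$ to $K$ so that the values of the variables form a basis of $\Gam_K/2\Gam_K$.
We suppose that the given form $q$ satisfies $q_K\simeq q'_K$ for a form $q'$ over a field $k\subset F\subset K$, and we put $n=\trdeg_kF$.
By replacing $F$ by $\bar kF$, we may assume $F\supset\bar k$.
Note that $q'$ has the same type as $q$.

\begin{proposition}
\label{prop:4.1}
Let $r\geq 2$ and $\ell=r-1$.
Put
\[
q=\lambda\bigl(t_1[1, b_1]\perp\cdots\perp t_\ell[1, b_\ell]\perp[1, b_1+\cdots+b_\ell]\bigr).
\]
Then $q$ has trivial Arf invariant, and $\ed_2(q)\geq r+1$ as an element of $\calq_{r,0}(K_0)$.
\end{proposition}
\begin{proof}
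The first assertion is obvious.
By \eqref{eq:clifford}, the class of $C(q)$ is
\[
\sum_{i=1}^\ell[b_i, \lambda t_i)+[b_1+\cdots+b_\ell, \lambda)=\sum_{i=1}^\ell[b_i, t_i).
\]
Over $K$, this is the image of the class of $C(q')$, which belongs to $\Br(F)[2]$.

We determine the values of $q_K$ modulo $2\Gam_K$.
Suppose that $b\in K$ satisfies $v(b)<0$ and $v(b)\notin 2\Gam_K$.
Then we have
\[
v(X^2+XY+bY^2)=\min\bigl(2v(X),\, v(b)+2v(Y)\bigr)
\]
for $(X, Y)\in K^2\setminus\{0\}$.
In fact, the two numbers on the right-hand side are distinct, and $v(XY)$ is larger than their mean if $XY\neq 0$.
Hence a non-zero value of $t[1, b]$ has valuation congruent to $v(t)$ or $v(t)+v(b)$ modulo $2\Gam_K$.
Since $v(b_1+\cdots+b_\ell)=v(b_1)$, the $r$ binary summands of $\lambda^{-1}q$ give the classes
\[
v(t_i), \quad v(t_i)+v(b_i) \quad (1\leq i\leq\ell), \qquad 0, \quad v(b_1).
\]
These $2r$ classes are distinct in $\Gam_K/2\Gam_K$, so no cancellation occurs between the summands.
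It follows that every non-zero value $a$ of $q_K$ satisfies
\[
v(a)\in v(\lambda)+2\Gam_K+\sum_{i=1}^\ell\ZZ v(b_i)+\sum_{i=1}^\ell\ZZ v(t_i).
\]

Take for $a$ a non-zero value of $q'$.
Then $a\in F$, and so $m\geq 1$ in the notation of Theorem \ref{thm:0.4}.
Therefore $n\geq\ell+2=r+1$.
\end{proof}

For the next two propositions, we put
\[
\varphi=t_1[1, b_1]\perp\cdots\perp t_r[1, b_r].
\]

\begin{proposition}
\label{prop:4.2}
Let $r\geq 1$.
\begin{itemize}
\item[(1)] If $q=\varphi$, then $\ed_2(q)\geq r+1$.
\item[(2)] If $q=\lambda(\varphi\perp\langle 1\rangle)$, then $\ed_2(q)\geq r+2$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\alpha=\sum_{i=1}^r[b_i, t_i)$.
In case (1), $\alpha$ is the image of the class of $C(q')$, and we apply Theorem \ref{thm:0.4} with $\ell=r$.

In case (2), let $a\in F$ be the value of $q'$ at a generator of the radical.
Then $a\in\lambda K^{\times2}$, and so $m\geq 1$.
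We can write $q'\simeq a(\varphi'\perp\langle 1\rangle)$ with $\varphi'$ of type $(r, 0)$ over $F$.
By \eqref{eq:clifford}, we have $C(\varphi')_K\simeq C(\varphi)_K$.
Thus $\alpha$ comes from $\Br(F)[2]$, and Theorem \ref{thm:0.4} gives $n\geq r+2$.
\end{proof}

The last bound uses only the degree of imperfection of $F$.
For Brauer classes, this method appears in \cite{CM}.

\begin{proposition}
\label{prop:4.3}
Let $r\geq 0$ and $s\geq 1$.
If $q=\varphi\perp\langle c_1, \ldots, c_s\rangle$, then $\ed_2(q)\geq r+s$.
\end{proposition}
\begin{proof}
Write $q'\simeq\varphi'\perp\langle c'_1, \ldots, c'_s\rangle$ with $\varphi'$ of type $(r, 0)$ over $F$.
By restricting the isometry to the radicals, we see that $c_1, \ldots, c_s$ and $c'_1, \ldots, c'_s$ span the same vector space over the subfield of squares of $K$.
Put
\[
E=K(\sqrt{c_1}, \ldots, \sqrt{c_s}), \qquad F_1=F(\sqrt{c'_1}, \ldots, \sqrt{c'_s}).
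\]
Then $E=KF_1$.
The group $\Gam_K+\sum_j\frac12\ZZ v(c_j)$ contains $\Gam_K$ with index $2^s$.
Hence it is equal to $\Gam_E$, and $[E:K]=2^s$.
It follows that $[F_1:F]=2^s$, and that the values $v(b_i)$, $v(t_i)$ are still linearly independent in $\Gam_E/2\Gam_E$.
By Lemma \ref{lem:1.1}, the algebra $C(\varphi)_E$ has index $2^r$.

Over $E$, the restrictions of $q$ and $q'$ to their radicals are both isometric to $\langle 1, 0, \ldots, 0\rangle$.
We divide by the subspace of the radical on which the form vanishes, and obtain
\[
\varphi_E\perp\langle 1\rangle\simeq\varphi'_E\perp\langle 1\rangle.
\]
Hence $C(\varphi)_E\simeq C(\varphi')_E$ by \eqref{eq:clifford}.

The field $F^{1/2}$ contains $F_1$, and it has degree $2^n$ over $F$, since $F$ is finitely generated over the perfect field $\bar k$.
It splits $C(\varphi')$ by \eqref{eq:clifford}.
Therefore the index of $C(\varphi')_{F_1}$ divides $[F^{1/2}:F_1]=2^{n-s}$.
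Since $F_1\subset E$, we conclude that $r\leq n-s$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:5}

\noindent\textsl{Proof of Theorems \ref{thm:0.2} and \ref{thm:0.3}.\quad}
If the similarity class of a form $q$ over $K$ descends to $F$, then its isometry class descends to $F(\lambda)$ for some $\lambda\in K^\times$.
Therefore
\begin{equation}
\label{eq:similar}
\ed(\calq_{r,s})\leq\ed(\cals_{r,s})+1, \qquad \ed_2(\calq_{r,s})\leq\ed_2(\cals_{r,s})+1.
\end{equation}
The same inequalities hold for $\calq_r^\delta$ and $\cals_r^\delta$, since the Arf invariant is not changed by scaling.

By Propositions \ref{prop:4.2} and \ref{prop:4.3}, we have $\ed_2(\calq_{r,s})\geq e(r, s)$.
By Proposition \ref{prop:3.1}, we have $\ed(\cals_{r,s})\leq e(r, s)-1$.
Together with \eqref{eq:similar} and $\ed_2\leq\ed$, these inequalities prove (1) of both theorems.

Let $r\geq 2$.
The form of Proposition \ref{prop:4.1} belongs to $\calq_r^\delta(K_0)$ for every $\delta\in k$, since $K_0\supset\bar k$.
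Hence $\ed_2(\calq_r^\delta)\geq r+1$.
We have $\ed(\cals_r^\delta)\leq r$ by Proposition \ref{prop:3.1}, and (2) of both theorems follows in the same way.
\hfill$\square$\par\bigskip

\noindent\textsl{Proof of Theorem \ref{thm:0.1}.\quad}
We use the description of torsors in Knus, Merkurjev, Rost, and Tignol \cite{KMRT}, section 29.E.

First suppose that $n=2r$, and let $\delta$ be the Arf invariant of $q_0$.
Then $r\geq 2$.
The image of $H^1(K, \SO(q_0))$ in $H^1(K, \mathrm{O}(q_0))=\calq_{r,0}(K)$ is $\calq_r^\delta(K)$.
This map is injective, since every form of type $(r, 0)$ has a reflection, and a reflection has non-trivial Dickson invariant.
Thus the functor $H^1(-, \SO(q_0))$ is isomorphic to $\calq_r^\delta$, and the assertion is Theorem \ref{thm:0.2} (2).

Next suppose that $n=2r+1$.
Then $\mathrm{O}(q_0)=\SO(q_0)\times\mu_2$, and $H^1(K, \SO(q_0))$ is the set of similarity classes of non-degenerate forms of type $(r, 1)$.
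Non-degeneracy can be tested after a field extension.
Hence the upper bound $r+1$ follows from Proposition \ref{prop:3.1}.
The form in Proposition \ref{prop:4.2} (2) is non-degenerate.
By the argument for \eqref{eq:similar}, its similarity class has essential $2$-dimension at least $r+1$.
This completes the proof.
\hfill$\square$

\end{document}
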